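# Local abc theorems without the Wronskian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyakonov's local abc inequalities compare the numbers of zeros, with and without multiplicities, of analytic functions satisfying $f_0+\dots+f_n=f_{n+1}$. They contain a multiplicative and an additive term, both built from norms of the Wronskian. We remove the multiplicative term for every $n$. For $a+b=c$ we eliminate the Wronskian and all boundary hypotheses, and obtain an inequality involving only the zeros. This determines, within a factor $1+\pi$, the least number of distinct zeros of $abc$ when zeros of $a$ and $b$ are prescribed. On every compact set we find the asymptotically sharp constant. No such inequality exists for $n\ge2$.

## 1. Known and new results

Write $N(f)$ for the number of zeros of $f$ with multiplicity, and $\widetilde N(f)$ for the number of distinct zeros. The Mason–Stothers theorem [8, 10] says that coprime polynomials with $a+b=c$, not all constant, have degrees at most $\widetilde N(abc)-1$.

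### Dyakonov's theorems

Let $\Omega$ be bounded by a rectifiable Jordan curve. Let $f_0,\dots,f_n$ be analytic on $\overline\Omega$, and put $f_{n+1}=f_0+\dots+f_n$. Let $B_j$ be the Blaschke product with the zeros of $f_j$. Let $\mathbf B$ be the least common multiple of the $B_j$, and let $\mathcal B$ have the same zeros as $\mathbf B$, all simple.

Assume that the Wronskian $W=W(f_0,\dots,f_n)$ satisfies $\delta:=\min_{\partial\Omega}|W|>0$, and set
$$\lambda^2=\frac1{\pi\delta^2}\int_\Omega|W'|^2dA,\qquad \kappa=\frac1{2\pi\delta}\int_{\partial\Omega}|W'|\,ds,\qquad \mu=\frac1\delta\max_{\partial\Omega}|W|\ge1 .$$
Dyakonov [4, Theorems 2.1 and 2.2] proved
$$N(\mathbf B)\le\lambda^2+n\mu^2N(\mathcal B),\qquad N(\mathbf B)\le\kappa+n\mu N(\mathcal B).\tag{1}$$

For infinitely many zeros in the unit disk $\mathbb D$, let $\|F\|_\alpha^2=\sum_k k^\alpha|\widehat F(k)|^2$, where $0<\alpha<1$. Suppose that each $f_j^{(n)}$ is bounded with $\|f_j^{(n)}\|_\alpha<\infty$, and that $1/W\in L^\infty(\mathbb T)$. Then [4, Theorem 4.1] gives, with an unspecified $c_\alpha>0$,
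$$c_\alpha\|\mathbf B\|_\alpha^2\le\lambda_\alpha^2+n\mu^2\|\mathcal B\|_\alpha^2,\qquad \lambda_\alpha=\|W\|_\alpha\|1/W\|_{L^\infty(\mathbb T)}.\tag{2}$$
The sequel [5] treats other norms, and keeps both $\mu$ and an additive Wronskian term. I know of no later improvement of (1) or (2).

### New results

The first result is elementary.

**Theorem 1.** *For every $n$, under the respective hypotheses of (1) and (2),*
$$N(\mathbf B)\le\min(\lambda^2,\kappa)+nN(\mathcal B),\qquad \|\mathbf B\|_\alpha^2\le\lambda_\alpha^2+n\|\mathcal B\|_\alpha^2 .$$

Neither (1) nor Theorem 1 excludes any configuration of zeros, because the zeros do not control $\lambda$ or $\kappa$. Our main results remove this defect.

From now on we work on $\mathbb D$. The results transfer by a Riemann map to every simply connected domain other than $\mathbb C$. A *triple* consists of analytic functions $a,b,c$ on $\mathbb D$ with
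$$a+b=c,\qquad 1\le\widetilde N:=\widetilde N(abc)<\infty .$$
**No growth or boundary condition is imposed.** A triple is *coprime* if $a,b,c$ have no common zero.

Let $\sigma$ be normalized arc length on $\mathbb T$, and let $P_w$ be the Poisson kernel at $w$. A finite Blaschke product $B$ satisfies $|B'|=\sum_{B(w)=0}P_w$ on $\mathbb T$, so $\int|B'|\,d\sigma=N(B)$. For finite Blaschke products $A,B$, define
$$D(A,B)=\int_{\mathbb T}\min(|A'|,|B'|)\,d\sigma .$$
This quantity will play the role of the degree.

**Theorem 2.** *Every triple satisfies*
$$N(\mathbf B)\le\int_{\mathbb T}\max(|B_a'|,|B_b'|,|B_c'|)\,d\sigma+\pi\,(N(\mathcal B)-1).\tag{3}$$
*In particular, every coprime triple satisfies*
$$D(B_a,B_b)\le\pi(\widetilde N-1).\tag{4}$$
*For each fixed $\widetilde N\ge2$, both statements become false if $\pi$ is replaced by a number less than $2$.*

On compact sets, the asymptotic constant is $1$.

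**Theorem 3.** *There is an absolute constant $C$ with the following property. Let $(a,b,c)$ be a coprime triple. Let $A$ and $B$ be Blaschke products dividing $a$ and $b$ respectively, with zeros in $|z|\le r$. Then, for $r<R<1$,*
$$D(A,B)\le\frac{(R+r)(1-r)}{(R-r)(1+r)}\left(\widetilde N-1+\frac C{\log(1/R)}\right).\tag{5}$$
*In particular, $D(A,B)\le\widetilde N+O_r(\widetilde N^{1/2})$.*

This contains the Mason–Stothers theorem. Two of the three polynomials, say $a$ and $b$, have the maximal degree $d$. Rescale the variable so that all zeros lie in $|z|\le r$, take $R=\sqrt r$, and let $r\to0$. Then (5) becomes $d\le\widetilde N-1$.

Theorems 2 and 3 have converses for every configuration of zeros of $a$ and $b$. Hyperbolic metrics have curvature $-1$ throughout.

**Theorem 4.** *(a) Let $A,B$ be nonconstant finite Blaschke products without common zeros, and put $s=\widetilde N(AB)$. Let $\mathcal N(A,B)$ be the least value of $\widetilde N$ over coprime triples with $A\mid a$ and $B\mid b$. Then*
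$$\frac{s+D(A,B)}{1+\pi}\le\mathcal N(A,B)\le s+D(A,B),$$
*and $\mathcal N(A^m,B^m)=mD(A,B)+O(\sqrt m)$ as $m\to\infty$.*

*(b) Let $K\subset\mathbb D$ be compact, with hyperbolic diameter $d>0$, and put $\theta=\frac4\pi\arctan e^{-d/2}$. Let $M_K$ be the second largest of the numbers of zeros of $a$, $b$, $c$ in $K$, counted with multiplicity. For an integer $N\ge2$, let $M(K,N)$ be the maximum of $M_K$ over coprime triples with $\widetilde N\le N$. Then*
$$\frac{N-1}\theta-1\le M(K,N)\le\pi\,\frac{N-1}\theta,\qquad M(K,N)=\frac N\theta+O_K(\sqrt N).$$

Since $\theta\ge e^{-d/2}$, for $K=\{|z|\le r\}$ we obtain
$$M_K\le\pi\,\frac{1+r}{1-r}\,\bigl(\widetilde N(abc)-1\bigr).$$
For polynomials the second largest degree equals the largest. Locally the largest count cannot be bounded, as $a=z^m$, $b=2$ shows.

Finally, the restriction to three functions is necessary.

**Theorem 5.** *Let $n\ge2$, $m\ge1$ and $0<r<1$. There are linearly independent entire functions $f_0,\dots,f_n$ such that each of $f_0,\dots,f_n$ and their sum $f_{n+1}$ has exactly one zero in $\overline{\mathbb D}$. These $n+2$ zeros are distinct, lie in $|z|<r$, and all have multiplicity $m$.*

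In these examples $N(\mathcal B)=n+2$, while every $|B_j'|$ tends uniformly to $m$ on $\mathbb T$ as $r\to0$. So the analogues of (3)–(5) fail for $n\ge2$, whatever the constants.

### Other earlier work

Classical value distribution theory, notably the work of Ahlfors [1] and of Valiron and Milloux (see [9]), gives bounds of the type $M_K\le C_K\widetilde N$. Theorem 4(b) identifies the optimal asymptotic constant for every $K$. Inequality (4) is uniform over all positions of the zeros.

Following Gol'dberg, Bergweiler and Eremenko [2, Problem 1] asked which triples of finite divisors in $\mathbb D$ are the zeros, $1$-points and poles of a meromorphic function. They noted that Gol'dberg's constants gave the only general restrictions known to them, and they treated the case of two points. A recent preprint [7] determines the threshold for one three-point configuration, the Belgian chocolate problem. Inequality (3) is a necessary condition for arbitrary finite divisors.

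Lifting by the modular function is classical and is also the starting point of [2]. The new ingredient here is the metric $Y\rho$ of Sections 3 and 4. I have not determined the best constants in (3) and (4); they lie in $[2,\pi]$.

## 2. Proof of Theorem 1

As in [4], $\mathbf B$ divides $W\mathcal B^n$. Indeed, if $f_j$ vanishes to order $k>n$ at a point, then its column of the Wronskian vanishes there to order at least $k-n$. For $j=n+1$, first replace one column by the sum of all columns. Hence
$$N(\mathbf B)\le N(W)+nN(\mathcal B).$$

The argument principle gives $N(W)\le\kappa$. By Rouché's theorem, $W$ takes every value in $|w|<\delta$ exactly $N(W)$ times. Thus $\int_\Omega|W'|^2dA\ge\pi\delta^2N(W)$, that is, $N(W)\le\lambda^2$. This proves the first inequality.

For the second, write $k^\alpha=C_\alpha\int_0^\infty(1-e^{-2kt})\,t^{-1-\alpha}dt$. Let $\omega$ be the measure $C_\alpha t^{-1-\alpha}\,dt\,d\sigma(\zeta)$ on $\mathbb D$, where $z=e^{-t}\zeta$. For $F\in H^2$ and inner $I$, Parseval's identity gives
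$$\|FI\|_\alpha^2=\|F\|_\alpha^2+\int|F|^2(1-|I|^2)\,d\omega,\qquad \|I\|_\alpha^2=\int(1-|I|^2)\,d\omega .$$
Factor the bounded function $W$ as $FI$, with $F$ outer and $I$ inner. Then $|F|\ge1/\|1/W\|_{L^\infty(\mathbb T)}$ in $\mathbb D$, so $\|I\|_\alpha\le\lambda_\alpha$. Since $\mathbf B$ divides $I\mathcal B^n$,
$$1-|\mathbf B|^2\le1-|I|^2|\mathcal B|^{2n}\le(1-|I|^2)+n(1-|\mathcal B|^2).$$
Integrate against $\omega$. ∎

## 3. A Gauss–Bonnet lemma

For a finite Blaschke product $B$, put $G_B=\log(1/|B|)$. Uniformly in $\zeta\in\mathbb T$,
$$G_B(e^{-t}\zeta)=t|B'(\zeta)|+O(t^2)\qquad(t\to0^+).\tag{6}$$
If $u$ is subharmonic in $\mathbb D$, its mean $I_u(t)=\int u(e^{-t}\zeta)\,d\sigma$ is convex in $t$. When $I_u(0^+)$ is finite, Jensen's formula gives
$$\frac1{2\pi}\Delta u(\mathbb D)=\lim_{t\to0^+}\frac{I_u(0^+)-I_u(t)}t.\tag{7}$$

Let $Z\subset\mathbb D$ be finite and nonempty, and put $X=\mathbb D\setminus Z$. Let $\rho$ be the hyperbolic density of $X$, so that $\Delta\log\rho=\rho^2$. Let $\Pi:\mathbb H\to X$ be the universal covering by the upper half-plane. Comparison with a small punctured disk gives
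$$\rho(z)=O\!\left(\frac1{|z-z_0|\log(1/|z-z_0|)}\right)\qquad(z\to z_0\in Z).\tag{8}$$

**Lemma 6.** *Let $B$ be a finite Blaschke product with zero set $Z$. Let $\mathcal H$ be a nonempty family of positive harmonic functions on $\mathbb H$, each at most $G_B\circ\Pi$, and suppose the deck group permutes $\mathcal H$. Define $Y$ on $X$ by $Y\circ\Pi=\sup\mathcal H$.*

*Then $Y$ is subharmonic and $\log Y$ is $1$-Lipschitz for the metric $\rho$. Moreover, as measures on $X$,*
$$\Delta\log(Y\rho)\ge\frac{\Delta Y}Y\ge0,\qquad\text{and}\qquad \int_X\Delta\log(Y\rho)\le2\pi(|Z|-1).$$

*Proof.* By Harnack's inequality, the logarithm of each member of $\mathcal H$ is $1$-Lipschitz for the hyperbolic metric. The same is therefore true of $\log Y$. Being continuous and locally a supremum of harmonic functions, $Y$ is subharmonic.

Testing the measure $\Delta Y$ against the Lipschitz functions $\varphi/Y$, with $\varphi\in C_c^\infty(X)$, gives
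$$\Delta\log(Y\rho)=\frac{\Delta Y}Y+\bigl(\rho^2-|\nabla\log Y|^2\bigr)dA .$$
The last term is nonnegative, which proves the first inequality.

Let $\mathcal B$ be the Blaschke product with simple zeros at $Z$, and put $u=\log(Y\rho|\mathcal B|)$. This function is subharmonic on $X$. By (8) and $Y\le G_B$, it is bounded above near $Z$, so it extends subharmonically to $\mathbb D$. We compute its total mass from (7).

Choose $T>0$ with $Z\subset\{|z|<e^{-T}\}$. Comparing $X$ with $\mathbb D$ and with the annulus $e^{-T}<|z|<1$ gives
$$\frac1{\sinh t}\le e^{-t}\rho(e^{-t}\zeta)\le\frac{\pi/T}{\sin(\pi t/T)}\qquad(0<t<T).$$
Thus
$$\rho(e^{-t}\zeta)=e^t\,t^{-1}\bigl(1+O(t^2)\bigr).\tag{9}$$

Fix $\zeta\in\mathbb T$. The map $w\mapsto\zeta e^{iw}$ sends the half-disk $\{|w|<T,\ \operatorname{Im}w>0\}$ into $X$. Lift it to $\mathbb H$ and compose with a member of $\mathcal H$. The result is a positive harmonic function $h$ that vanishes on the diameter, because $G_B$ vanishes on $\mathbb T$. By reflection,
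$$h(se^{i\phi})=\sum_{k\ge1}\alpha_ks^k\sin k\phi .$$
Positivity and the inequality $|\sin k\phi|\le k\sin\phi$ on $[0,\pi]$ give $|\alpha_k|\le kT^{1-k}\alpha_1$. The term $k=2$ vanishes at $\phi=\pi/2$. Hence $h(it)=\alpha_1t\,(1+O(t^2))$, with a constant depending only on $T$.

Taking the supremum over $\mathcal H$, we get, uniformly in $\zeta$,
$$Y(e^{-t}\zeta)=t\,Q(\zeta)\bigl(1+O(t^2)\bigr)\tag{10}$$
for some positive function $Q$. By uniformity, $\log Q$ is continuous.

For $t<T$, the mean of $\log|\mathcal B|$ over $|z|=e^{-t}$ is $-|Z|t$. Together with (9) and (10), this gives
$$I_u(t)=\text{const}-(|Z|-1)t+O(t^2).$$
By (7), $\Delta u(\mathbb D)=2\pi(|Z|-1)$. On $X$ we have $\Delta u=\Delta\log(Y\rho)$, and the lemma follows. ∎

## 4. Proof of Theorem 2

### The modular function

Let $S=\mathbb C\setminus\{0,1\}$, and let $\Lambda:\mathbb H\to S$ be the modular covering, with deck group $\Gamma(2)$ and expansion $\Lambda(\tau)=16e^{i\pi\tau}+\cdots$. For a cusp $p=k/l\in\mathbb Q\cup\{\infty\}$ in lowest terms, put
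$$y_p(\tau)=\frac{\pi\operatorname{Im}\tau}{|l\tau-k|^2},\qquad F_p=\{y_p>\pi\}.$$
Let $e(p)\in\{0,1,\infty\}$ be the value of $\Lambda$ at the cusp $p$. Thus $e(\infty)=0$ and $e(0)=1$. We use three standard facts (see [3, 6]).

* **(M1)** The Ford disks $F_p$ are pairwise disjoint.
* **(M2)** $\Gamma(2)$ permutes the functions $y_p$ and preserves $e(p)$.
* **(M3)** The union of the $F_p$ with $e(p)=e$ is the full preimage of a punctured neighbourhood of $e$. On $F_p$ we have $y_p=-\log\chi(\Lambda,e(p))+O(1)$, where $\chi$ is the chordal distance.

The estimate in (M3) follows from the expansion at $\infty$ and the action of $SL_2(\mathbb Z)$.

We also use a consequence of the Herglotz representation.

* **(H)** If $h$ is positive and harmonic on $\mathbb H$ and $h(iy)/y\to m$ as $y\to\infty$, then $h(w)\ge m\operatorname{Im}w$ on all of $\mathbb H$.

### The inequalities

Dividing $a,b,c$ by their greatest common Blaschke divisor lowers $N(\mathbf B)$ and the integral in (3) by the same amount. It does not increase $N(\mathcal B)$. If no zeros remain, (3) is trivial. We may therefore assume that the triple is coprime. Then the three zero sets are disjoint and $\mathbf B=B_aB_bB_c$.

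Let $Z$ be the zero set of $abc$, and use the notation of Section 3. The function $f=a/c$ maps $X$ into $S$, so $f\circ\Pi=\Lambda\circ\tau$ for some analytic $\tau:\mathbb H\to\mathbb H$. Label the Green potentials by the corresponding values of $f$:
$$G_0=G_{B_a},\qquad G_1=G_{B_b},\qquad G_\infty=G_{B_c},\qquad G=G_0+G_1+G_\infty .$$

For each cusp $p$, let $H_p\ge0$ be the greatest harmonic minorant on $\mathbb H$ of
$$\min\bigl(y_p\circ\tau,\ G_{e(p)}\circ\Pi\bigr).$$
If $\gamma$ is a deck transformation of $\Pi$, then $\tau\circ\gamma=\gamma'\circ\tau$ for some $\gamma'\in\Gamma(2)$. By (M2), the deck group therefore permutes the $H_p$. Define $Y$ on $X$ by $Y\circ\Pi=\sup_pH_p$. By construction,
$$Y\le\max(G_0,G_1,G_\infty).\tag{11}$$

**Step 1: $G-Y$ is bounded near $Z$.** Let $f$ take the value $e\in\{0,1,\infty\}$ at $z_0$ with multiplicity $m$. Choose the coordinate on the covering half-plane so that $\Pi(w)=\Pi_0(e^{iw})$, where $\Pi_0$ is analytic, $\Pi_0(0)=z_0$ and $\Pi_0'(0)\ne0$.

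For large $M$, (M1) and (M3) show that $\tau$ maps the connected set $\{\operatorname{Im}w>M\}$ into a single $F_p$ with $e(p)=e$. On this set, both $y_p\circ\tau$ and $G_e\circ\Pi$ equal $m\operatorname{Im}w+O(1)$.

By (H), both functions are at least $m\operatorname{Im}w$ on all of $\mathbb H$. Hence $H_p\ge m\operatorname{Im}w$. Near $z_0$, it follows that
$$Y(z)\ge m\log\frac1{|z-z_0|}-O(1)=G(z)-O(1).$$
Together with (11), this proves the claim. It also shows that some $H_p$ is nonzero, so Lemma 6 applies to the family of nonzero $H_p$.

**Step 2: the mass of $\Delta Y$.** Suppose $Y(\Pi(w))>\pi$. Then some $H_p$ exceeds $\pi$ near $w$, so $\tau$ takes values in $F_p$ there. By (M1), $H_q\le y_q\circ\tau\le\pi$ there for every $q\ne p$. Thus $Y\circ\Pi=H_p$ is harmonic near $w$.

The measure $\Delta Y$ is therefore carried by $\{Y\le\pi\}$. Lemma 6 gives
$$\Delta Y(X)\le\pi\int_X\frac{\Delta Y}Y\le2\pi^2(\widetilde N-1).\tag{12}$$

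**Step 3: boundary flux.** The function $Y-G$ is subharmonic on $X$ and bounded near $Z$. It extends to a subharmonic function on $\mathbb D$ whose Riesz measure has no mass on $Z$. It tends to $0$ at $\mathbb T$. By (7), (11) and (6),
$$\frac{\Delta Y(X)}{2\pi}=\lim_{t\to0^+}\frac1t\int(G-Y)(e^{-t}\zeta)\,d\sigma\ge N(\mathbf B)-\int\max(|B_a'|,|B_b'|,|B_c'|)\,d\sigma .$$
With (12), this proves (3). Inequality (4) follows because $x+y+z-\max(x,y,z)\ge\min(x,y)$ for $x,y,z\ge0$.

### The constant is at least 2

We use coverings of the kind called locally extremal in [2]. Fix integers $k\ge1$ and $L\ge2$, and put $p_j=2jL$ for $0\le j<k$. Let $\Gamma\subset\Gamma(2)$ be generated by $\tau\mapsto\tau+2kL$ and by the conjugates of $\tau\mapsto\tau/(2L\tau+1)$ under the translations by $p_j$.

By Poincaré's polygon theorem, $\Gamma$ has the following fundamental polygon. Take the half-strip $-L<\operatorname{Re}\tau<(2k-1)L$ and remove the half-disks over the intervals $[p_j-1/L,p_j]$ and $[p_j,p_j+1/L]$. Each generator glues two sides that meet at a cusp. Hence $\mathbb H/\Gamma$ is conformally $\mathbb D$ with $k+1$ punctures. The quotient map $\Pi$ extends analytically across the free intervals $1/L<|x-p_j|<L$, and maps their union injectively into $\mathbb T$.

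The function $\Lambda$ descends to an analytic function $f$ on $\mathbb D$ with one distinct zero and $k$ distinct $1$-points. The coprime triple $(f,1-f,1)$ has $\widetilde N=k+1$.

By (M3) and (H), applied at each cusp, $G_{B_a}\circ\Pi\ge y_\infty$ and $G_{B_b}\circ\Pi\ge y_{p_j}$. All these functions vanish on the free intervals. Comparing normal derivatives there gives
$$D(B_a,B_b)\ge\frac k{2\pi}\int_{1/L<|x|<L}\pi\min(1,x^{-2})\,dx=2\Bigl(1-\frac1L\Bigr)(\widetilde N-1).$$
Let $L\to\infty$. This proves the last assertion for (4), and hence for (3). ∎

## 5. Proof of Theorem 3

For a coprime triple, the function $U=\log\max(|a|,|b|)$ is continuous and subharmonic. Its Riesz measure $\nu=\Delta U/2\pi$ therefore has no atoms. The next lemma is a variant of Ahlfors's covering theorem, and the proof uses his length–area method [1].

**Lemma 7.** *For $0<R<1$, we have $\nu(R\mathbb D)\le\widetilde N-1+C/\log(1/R)$, where $C$ is absolute.*

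*Proof.* Keep $Z,X,\rho,G$ as in Section 4. Let $X_t=X\cap\{|z|<e^{-t}\}$. Let $\mathcal A(t)$ be its $\rho$-area, which is finite by (8), and let $L(t)$ be the $\rho$-length of the circle $|z|=e^{-t}$. We discard the finitely many $t$ for which this circle meets $Z$.

Suppose $u$ is $M$-Lipschitz for $\rho$ and $\Delta u$ is a finite signed measure on $X_t$. Then
$$|\Delta u(X_t)|\le ML(t).\tag{13}$$
To see this, test $\Delta u$ against cutoffs that fall from $1$ to $0$ across thin annuli along $|z|=e^{-t}$ and along small circles about $Z$. The $\rho$-lengths of the small circles tend to $0$ by (8).

Put $\alpha(t)=\mathcal A(t)-2\pi(\widetilde N-1)$. We have $\rho^2dA=\Delta\log(G\rho)-\Delta\log G$. Lemma 6 with $Y=G$, and (13) with $u=\log G$, give
$$\alpha(t)\le L(t).\tag{14}$$

Let $\rho_S$ be the hyperbolic density of $S$, and set
$$\psi(w)=\log\frac{\max(1,|w|)}{|w(w-1)|\,\rho_S(w)} .$$
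Near each of $0,1,\infty$ there is a local coordinate $q$, vanishing at that point, in which the hyperbolic metric is $|dq|/(|q|\log(1/|q|))$. There $\psi$ equals $\log\log(1/|q|)$ plus a Lipschitz function of $q$. Elsewhere $\psi$ is locally Lipschitz. Hence $\psi$ is $C_1$-Lipschitz for $\rho_S$, with $C_1$ absolute.

The function $g=-a/b$ maps $X$ into $S$. By the Schwarz–Pick lemma, $\psi\circ g$ is $C_1$-Lipschitz for $\rho$, and on $X$
$$\Delta(\psi\circ g)=2\pi\nu-\rho_S(g)^2|g'|^2dA\ge2\pi\nu-\rho^2dA .$$

Put $t_0=\log(1/R)$ and $\beta=2\pi(\nu(R\mathbb D)-\widetilde N+1)$. We may assume $\beta>0$. For $0<t<t_0$, (13) gives $\beta\le\alpha(t)+C_1L(t)$. Combining this with (14), for either sign of $\alpha(t)$, we get
$$\beta+|\alpha(t)|\le(C_1+2)L(t).$$
The function $\alpha$ is decreasing and locally absolutely continuous, and $L^2\le-2\pi\alpha'$ by Cauchy–Schwarz. Therefore
$$t_0\le2\pi(C_1+2)^2\int_0^{t_0}\frac{-\alpha'(t)\,dt}{(\beta+|\alpha(t)|)^2}\le\frac{4\pi(C_1+2)^2}\beta .$$
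This proves the lemma with $C=2(C_1+2)^2$. ∎

Now let $A_R,B_R$ be the Blaschke products obtained from $A,B$ by replacing each zero $w$ with $w/R$. Let $h$ be harmonic in $\mathbb D$ with boundary values $U(R\zeta)$. The maximum principle gives
$$\log|a(Rz)|\le h(z)-G_{A_R}(z),\qquad \log|b(Rz)|\le h(z)-G_{B_R}(z).$$
Hence $U(Rz)-h(z)\le-\min(G_{A_R},G_{B_R})(z)$. The left side is subharmonic and vanishes on $\mathbb T$. By (6) and (7),
$$D(A_R,B_R)\le\nu(R\mathbb D).$$

For $|w|\le r$, the hyperbolic distance from $w$ to $w/R$ is at most the logarithm of $\frac{(R+r)(1-r)}{(R-r)(1+r)}$. Harnack's inequality therefore gives
$$P_w\le\frac{(R+r)(1-r)}{(R-r)(1+r)}\,P_{w/R}.$$
Summing over the zeros and applying Lemma 7 proves (5). For the last assertion of the theorem, take $R=1-(1-r)/(2\widetilde N^{1/2})$. ∎

## 6. Proof of Theorem 4

**(a)** Take Laplacians in the identity
$$\int_{\mathbb T}\log|A+\eta B|\,d\sigma(\eta)=\log\max(|A|,|B|)=-\min(G_A,G_B).$$
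By (6) and (7), the total masses satisfy
$$\int_{\mathbb T}N(A+\eta B)\,d\sigma(\eta)=D(A,B).$$
So for some $\eta\in\mathbb T$, the coprime triple $(A,\eta B,A+\eta B)$ has $N(c)\le D(A,B)$. This gives $\mathcal N(A,B)\le s+D(A,B)$.

Conversely, every admissible triple has $s\le\widetilde N$. By (4), it also has $D(A,B)\le D(B_a,B_b)\le\pi\widetilde N$. Adding these gives the lower bound.

Finally, put $\mathcal N_m=\mathcal N(A^m,B^m)$. The upper bound and Theorem 3 give
$$\mathcal N_m-s\le mD(A,B)\le\mathcal N_m+O(\mathcal N_m^{1/2}),$$
which proves the asymptotic formula.

**(b)** The quantity $\int\min(P_v,P_w)\,d\sigma$ is Möbius invariant. Move $v,w$ to $-x,x$ with $x\ge0$. The quantity is then twice the harmonic measure of the left semicircle at $x$, so
$$\int\min(P_v,P_w)\,d\sigma=\frac4\pi\arctan\frac{1-x}{1+x}=\frac4\pi\arctan e^{-\operatorname{dist}(v,w)/2}.\tag{15}$$

After permuting the triple and changing signs, we may assume that $a$ and $b$ each have at least $M=M_K$ zeros in $K$. Choose such zeros $v_1,\dots,v_M$ of $a$ and $w_1,\dots,w_M$ of $b$, respecting multiplicities. Let $A,B$ be the corresponding Blaschke products. By (15),
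$$D(A,B)\ge\sum_{i=1}^M\int\min(P_{v_i},P_{w_i})\,d\sigma\ge M\theta .$$
Both upper bounds now follow from (4) and Theorem 3.

For the lower bound, choose $v,w\in K$ at distance $d$. Let $m\ge1$ be the largest integer with $m\theta<N-1$. Let $A$ and $B$ each have a single zero of order $m$, at $v$ and $w$ respectively. The construction in (a) gives a triple with $N(c)\le m\theta<N-1$. For this triple, $\widetilde N\le N$ and $M_K=m\ge(N-1)/\theta-1$. ∎

## 7. Proof of Theorem 5

Put $s=r/2$, and choose polynomials $u,v$ with $uz^m+v(z-s)^m=1$. For small $\varepsilon>0$, define
$$f_1=-(z-\varepsilon)^me^{\varepsilon z},\qquad f_j=(z-s-j\varepsilon)^me^{j\varepsilon z}\quad(2\le j\le n),$$
$$E=z^m+f_1+\dots+f_n-(n-1)(z-s)^m,\qquad f_0=z^m(1-uE).$$
Then
$$f_{n+1}=f_0+\dots+f_n=(z-s)^m(n-1+vE).$$
As $\varepsilon\to0$, $E\to0$ uniformly on $\overline{\mathbb D}$. So for small $\varepsilon$, the factors $1-uE$ and $n-1+vE$ have no zeros there, and the zeros of the $f_j$ are as claimed.

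Suppose $\sum_{j=0}^nc_jf_j=0$. The functions $e^{j\varepsilon z}$, $0\le j\le n$, are linearly independent over the polynomials. The coefficient of $e^{\varepsilon z}$ gives $c_1=c_0uz^m$. Since $uz^m$ is nonconstant, $c_0=0$. Then all the other $c_j$ vanish as well. ∎
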